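# The best constants in Doob's inequality for the range and the maximal drawdown of a martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1<p<\infty$ we determine the best constants in the $L^p$ inequalities for the range and the maximal drawdown of a real martingale. For $p\le2$ both equal Doob's constant $p/(p-1)$. For $p>2$ they differ, and each is determined by the maximal solution of a first-order differential equation, evaluated at an explicit point. The range constant exceeds Doob's constant for every $p>2$, whereas the drawdown constant still equals it for $p$ slightly above $2$.

## 1. Introduction

Throughout, $1<p<\infty$, $q=p/(p-1)$ and $n=p-1$; the number $n$ need not be an integer. Let $X$ be a real martingale, either in discrete time or càdlàg, and put $\|X\|_p=\sup_t\|X_t\|_p$. Its *range* (or diameter) and *maximal drawdown* are
$$R(X)=\sup_tX_t-\inf_tX_t,\qquad D(X)=\sup_{s\le t}(X_s-X_t).$$
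We find the least constants $C_p$ and $c_p$ such that, for all $X$,
$$\|R(X)\|_p\le C_p\|X\|_p,\qquad \|D(X)\|_p\le c_p\|X\|_p .$$

### Previous results

The best constant for $\sup|X_t|$ is Doob's constant $q$; see [4]. For the range and the drawdown, the following sharp results are known.

- Dubins, Gilat and Meilijson [5], extending Dubins and Schwarz [6], proved $ER\le\sqrt3\,\|X\|_2$ and $ED\le\sqrt2\,\|X\|_2$.
- Peskir [10] solved optimal stopping problems for the expected range of a diffusion with a running cost.
- Osękowski [8] obtained sharp weak-type and logarithmic estimates for the diameter of a continuous martingale.
- Bednarz, Ernst and Osękowski [3] and Peskir [11] solved the corresponding first-moment problems for Walsh's spider process.

None of these gives the strong $(p,p)$ constants. The case $p=2$ is easy. Both $\sup X-X_\infty$ and $X_\infty-\inf X$ have $L^2$ norm at most $\|X\|_2$ (compare [5, Lemma 3]), so $c_2=C_2=2$. For other $p$, Doob's inequality applied to $X^+$ and $X^-$, together with its sharpness, gives $q\le c_p\le C_p\le2^{1/q}q$. Interpolation gives $C_p\le2$ for $p>2$. To my knowledge, neither constant was known for any $p\ne2$.

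### New results

Let $Hf(t)=t^{-1}\int_0^tf$ be Hardy's operator. Let $\mathcal F(b)$ be the set of nonincreasing $f\in L^p(0,1)$ with $\int_0^1f=b$. For $b>-1$, $b\neq0$, put
$$\Gamma(b)=\sup_{f\in\mathcal F(b)}\frac{\|1+Hf\|_p}{\|f\|_p}.$$
Let $\beta>1$ be the unique positive root of
$$\beta^p=p\beta+p-1.$$

**Theorem 1.** *For every $1<p<\infty$,*
$$C_p=\Gamma(\beta),\qquad c_p=\Gamma(-1/q).$$
*Both constants are already best possible for stopped Brownian motion started at $0$. The range inequality remains true with $\sup X^++\sup X^-$ in place of $R(X)$.*

By rearrangement and homogeneity, $C_p$ is therefore the norm of $f\mapsto Hf+\beta^{-1}\int_0^1f$ on $L^p(0,1)$. The next theorem evaluates the constants.

**Theorem 2.**

(a) *If $1<p\le2$, then $c_p=C_p=q$.*

(b) *Let $p>2$. For $K>q^p$, the equation*
$$(b-g(b))\,\frac{d}{db}\Big[K|g(b)|^{p-2}g(b)\Big]=(1+b)^{p-1},\qquad b>-1,\tag{1}$$
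*has a maximal solution $g_K$ among the solutions with $g(b)<b$. Put*
$$V_K(b)=(1+b)^p-K|g_K(b)|^{p-2}g_K(b)\,\big(pb-ng_K(b)\big).$$
*Then $C_p^p$ is the unique $K>q^p$ with $V_K(\beta)=0$, and*
$$c_p^p=\inf\{K>q^p:V_K(-1/q)\le0\}.$$

(c) *For every $p>2$ we have $q\le c_p<C_p$. There is $\delta>0$ such that $c_p=q$ for $p<2+\delta$. For $p\ge3$ we have $c_p>q$.*

(d) *For $p>2$,*
$$4^{-1/p}(1+p^{-1/p})\le c_p<C_p<(1+1/\beta)e^{\beta/p}.$$
*Both constants equal $2-(\log p)/p+O(1/p)$ as $p\to\infty$.*

We do not claim an elementary formula for general $p>2$, and we do not prove that $\{p:c_p=q\}$ is an interval.

### Method

We adapt the scheme that Gapeev and Rodosthenous [7] used to price options in models with a running maximum and a running drawdown. One adjoins two extremal variables to the state and solves the equation in the space variable with these frozen. Normal reflection at the edges of the state space gives an ordinary differential equation for the stopping boundary. Peskir's maximality principle [9] selects the solution, which is then glued to a solution on the region where no stopping occurs.

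Two further observations make the present problem solvable. First, the place where the gluing becomes critical can be computed explicitly: it is where a $p$-th moment at the exit from the no-stopping region becomes infinite. This produces $\beta$ and $-1/q$. Second, the maximal solution for one edge satisfies a differential inequality that gives the correct sign at the opposite edge. The verification is pathwise, in the spirit of Burkholder's method and of [1].

We use one nonelementary result.

**Azéma–Yor embedding** ([2]; see also [4]). *Let $f\in\mathcal F(b)$, let $W$ be a Brownian motion started at $b$, and let $U$ be uniform on $(0,1)$. There is a stopping time $\tau$ such that $(W_{t\wedge\tau})$ is uniformly integrable, $W_\tau$ has the law of $f(U)$, and $\max_{t\le\tau}W_t$ has the law of $Hf(U)$.*

We also record that
$$\beta^n=1+n(1+1/\beta),\qquad\text{and}\qquad\beta\le1+\sqrt2\ \text{ if }p\ge2.\tag{2}$$
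The second assertion follows from the first, since Bernoulli's inequality gives $\beta\le2+1/\beta$.

## 2. Test functions

**Lemma 3.** *We always have $\Gamma(b)\ge q$. If $p>2$, then $\Gamma(\beta)>q$. If $p\ge3$, then $\Gamma(-1/q)>q$.*

*Proof.* For $z>0$ and $0<\gamma<1/p$, let $f_\gamma(t)=z(1-\gamma)t^{-\gamma}-1$. Then $f_\gamma\in\mathcal F(z-1)$ and $1+Hf_\gamma=zt^{-\gamma}$. As $\gamma\uparrow1/p$, both norms diverge and their ratio tends to $q$. This proves the first claim.

Put $G(f)=\|1+Hf\|_p^p-q^p\|f\|_p^p$ and $\kappa=q(1-\gamma)=1+(1-\gamma p)/n$. Then
$$z^{-p}G(f_\gamma)=\frac{1-\kappa^p}{1-\gamma p}+\kappa^p\int_0^1t^{-\gamma p}\Big(1-\Big|1-\frac{t^\gamma}{z(1-\gamma)}\Big|^p\Big)dt.$$
The integrand is $O(t^{-1/q})$, uniformly in $\gamma$. Dominated convergence gives
$$\lim_{\gamma\uparrow1/p}G(f_\gamma)=z^p\big(pI(q/z)-q\big),\qquad I(a)=\int_0^a\frac{1-|1-x|^p}{x}\,dx.\tag{3}$$

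Let $p>2$, $z=1+\beta$ and $\theta=1-1/\sqrt2$. By (2), $q\theta\le q/z<1$. Hence
$$I(q/z)\ge\int_0^{q\theta}(2-x)\,dx\ge q(2\theta-\theta^2)=q/2.$$
The limit in (3) is therefore positive, and $\Gamma(\beta)>q$.

Now let $p\ge3$, $z=q$ and $a=1/(pq)$. Set $\tilde f(t)=f_\gamma(t/a)$ for $t<a$, and $\tilde f(t)=-1$ otherwise. Then $\tilde f\in\mathcal F(-1/q)$, and $1+H\tilde f=1/(pt)$ on $(a,1)$. By (3),
$$G(\tilde f)=aG(f_\gamma)+\frac{a^{-n}-1}{np^p}-q^p(1-a)\longrightarrow q^n\big(I(1)-q\big)-\frac1{np^p}.$$
This limit is positive, because $I(1)\ge11/6$ and $q\le3/2$. ∎

## 3. The lower bounds

For $m,b>0$ define
$$L_{m,b}(x)=n(b^p+m^p)-px(b^n-m^n).$$
It satisfies
$$\partial_bL_{m,b}(x)=pn\,b^{p-2}(b-x),\qquad\partial_mL_{m,b}(x)=pn\,m^{p-2}(m+x).\tag{4}$$

**Proposition 4.** *Stopped Brownian motions started at $0$ give $C_p\ge\Gamma(\beta)$ and $c_p\ge\Gamma(-1/q)$.*

*Proof.* Let $B$ be a Brownian motion started at $0$.

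*Range.* Fix $f\in\mathcal F(\beta)$ and $1<b<\beta$, and let $f_b=f+b-\beta$. Put
$$M_t=1\vee\max_{s\le t}B_s,\qquad m_t=1\vee\max_{s\le t}(-B_s),\qquad y_t=M_t\wedge m_t,$$
and let $\sigma=\inf\{t:M_t\vee m_t=by_t\}$.

By (4) and Itô's formula, $N_t=L_{m_t,M_t}(B_t)$ is a local martingale with $N_0=2n$. The function $e(x)=px+n-x^p$ decreases on $[1,\infty)$ and vanishes at $\beta$. Since $-m_t\le B_t\le M_t$, for $t\le\sigma$ we have
$$e(b)\,y_t^p\le N_t\le\text{const}\cdot y_t^p,$$
with equality on the left at $\sigma$.

The stopped process is a nonnegative supermartingale, so $Ey_\sigma^p<\infty$. In particular $\sigma<\infty$ almost surely. Writing $y=y_\sigma$, dominated convergence gives
$$Ey^p=2n/e(b),$$
which tends to infinity as $b\uparrow\beta$.

The process $W_t=\operatorname{sgn}(B_\sigma)B_{\sigma+y^2t}/y$ is a Brownian motion started at $b$, independent of the past at $\sigma$. Let $\tau$ be its Azéma–Yor time for $f_b$, and let $X$ be $B$ stopped at $\sigma+y^2\tau$. Then $\sup|X|\in L^p$, and
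$$\|X\|_p=\|y\|_p\|f_b\|_p,\qquad R(X)\ge y\Big(1+\max_{t\le\tau}W_t\Big)-1.$$
Consequently
$$C_p\ge\frac{\|1+Hf_b\|_p-1/\|y\|_p}{\|f_b\|_p}.$$
Let $b\uparrow\beta$ and take the supremum over $f$.

*Drawdown.* By symmetry we may consider $D(-X)$. Fix $f\in\mathcal F(-1/q)$ and $-1<b<-1/q$. Put $f_b=f+b+1/q$ and $\varepsilon=-pb-n>0$.

Run $B$ until it leaves $(-1,1)$, and stop if it leaves at $1$. Otherwise continue until the first subsequent time $\sigma$ at which $B_t=bm_t$. During this stage, $m_t^n(-pB_t-nm_t)$ is a local martingale started at $1$. It lies between $\varepsilon m_t^p$ and $m_t^p$, and equals the former at $\sigma$. As before, $\sigma<\infty$, and $m_\sigma^p$ has conditional mean $1/\varepsilon$ given exit at $-1$.

From time $\sigma$, run the Azéma–Yor embedding of $f_b$ scaled by $m_\sigma$. The resulting martingale satisfies
$$\frac{\|D(-X)\|_p^p}{\|X\|_p^p}\ge\frac{\|1+Hf_b\|_p^p}{\varepsilon+\|f_b\|_p^p}.$$
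Let $b\uparrow-1/q$ and take the supremum over $f$. ∎

## 4. Verification, and the case $p\le2$

For $K>0$, write $\varphi(x)=K|x|^p$. Its convex conjugate is
$$\varphi^*(y)=\sup_x\big(xy-\varphi(x)\big)=nK^{-1/n}|y/p|^q.$$

Call a family of affine functions $x\mapsto\ell_{m,b}(x)$ *regular* if:

- its coefficients are continuous in $(m,b)$, and $C^1$ off finitely many rays from the origin;
- its intercept is $O((m+|b|)^p)$ and its slope is $O((m+|b|)^n)$.

Consider the following conditions, where derivatives are taken off those rays.

- **(i)** $\ell_{m,b}(x)\ge(m+b)^p-\varphi(x)$ for all $x\in\mathbb R$.
- **(ii)** $\partial_b\ell_{m,b}(x)\le0$ for $x\ge b$.
- **(iii)** $\partial_m\ell_{m,b}(x)\le0$ for $x\le-m$.
- **(iii′)** $(\partial_m-\partial_b)\ell_{m,b}(x)\le0$ for $x\le-m$.

**Lemma 5.**

(a) *If a regular family on $\{m>0,\ b>0\}$ satisfies (i), (ii) and (iii), then every martingale satisfies $\|\sup X^++\sup X^-\|_p^p\le K\|X\|_p^p$.*

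(b) *If a regular family on $\{m>0,\ b>-m\}$ satisfies (i), (ii) and (iii′), then $c_p^p\le K$.*

*Proof.* By right-continuity and monotone convergence, it suffices to treat an $L^p$ martingale $X_0,\dots,X_N$. Start from a deterministic state $(m_{-1},b_{-1})$. On observing $x=X_j$, update the current state $(m,b)$ to $(m_j,b_j)$ as follows.

- If $-m\le x\le b$, leave it unchanged.
- If $x>b$, move to $(m,x)$.
- If $x<-m$, move to $(-x,b)$ in case (a), and to $(-x,m+b+x)$ in case (b).

Write $\ell_j=\ell_{m_j,b_j}$. Integrating (ii), (iii) or (iii′) along the segment of the move gives $\ell_j(X_j)\le\ell_{j-1}(X_j)$. For $j\ge1$, the function $\ell_{j-1}$ is affine and known at time $j-1$, with intercept in $L^1$ and slope in $L^q$. Hence $E\ell_{j-1}(X_j)=E\ell_{j-1}(X_{j-1})$. Together with (i), this yields
$$E(m_N+b_N)^p-KE|X_N|^p\le E\ell_{-1}(X_0).\tag{5}$$
For the initial state $(\varepsilon,\varepsilon)$, the right side tends to $0$ as $\varepsilon\downarrow0$.

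In case (a), $m_N+b_N\ge\max_jX_j^++\max_jX_j^-$. In case (b), $m_j\ge-\min_{i\le j}X_i$ and
$$m_j+b_j=\max(m_{j-1}+b_{j-1},\,X_j+m_j).$$
Thus $m_N+b_N\ge D(-X)$. ∎

**Proof of Theorems 1 and 2 for $p\le2$.** Take $K=q^p$ and $\ell=qL$. Conditions (ii) and (iii) follow from (4). By homogeneity and the symmetry $L_{m,b}(x)=L_{b,m}(-x)$, condition (i) reduces to
$$p(1+r^p)-n(1-r^n)^q-(1+r)^p\ge0,\qquad0<r\le1.$$
Since $n\le1$ and $q\ge2$, we have
$$(1-r^n)^q\le(1-r^n)(1-r),\qquad(1+r)^p\le(1+r)(1+nr).$$
The expression to be bounded is therefore at least
$$r\Big[\big((1-n)r^n+nr^{n-1}-1\big)+n(r^n-r)\Big].$$
The first inner bracket is nonnegative by the weighted arithmetic–geometric mean inequality, and $r^n\ge r$. Lemma 5 gives $c_p\le C_p\le q$. Lemma 3 and Proposition 4 give the remaining inequalities. ∎

## 5. The maximal solution

From now on $p>2$. In this section fix $K>q^p$, and let $\lambda$ be the unique root in $(1/q,1)$ of
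$$nK\lambda^n(1-\lambda)=1.\tag{6}$$
It exists because the left side decreases from $K/q^p$ to $0$ on $[1/q,1]$.

**Lemma 6.** *There is a continuous, strictly increasing function $g$ on $(-1,\infty)$ with $g(b)<b$ and $\lim_{b\to\infty}g(b)/b=\lambda$, such that $Q=\varphi'(g)$ is $C^1$ and*
$$(b-g)Q'=p(1+b)^n.\tag{7}$$
*Moreover,*
$$g'(b)>\frac{1+g(b)}{1+b}\qquad\text{wherever }g(b)>0.\tag{8}$$

*Proof.* We construct $z(x)=1+g^{-1}(x)$ as a solution of
$$z'=nK|x|^{p-2}(z-1-x)z^{-n},\qquad z>0.\tag{9}$$
The right side is continuous, and locally Lipschitz in $z$. For $x>0$, the substitution $\eta=(1+x)/z$ turns (9) into
$$\eta'=\frac{\eta(1-\Phi)}{1+x},\qquad\Phi(x,\eta)=nK\eta^n(1-\eta)\Big(\frac x{1+x}\Big)^{p-2}.$$
Along a solution, $\Phi=\eta z'$. At a point where $\Phi=1$ we have $\eta'=0$, and so $\frac d{dx}\Phi(x,\eta(x))>0$. Therefore:

$(*)$ If $\Phi\ge1$ at some point of a solution, then $\Phi>1$ at all later points.

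For large $j$, let $\eta_j$ be the solution with $\eta_j(j)=\lambda$. By (6), $\Phi<1$ at $j$. By $(*)$, $\Phi<1$ to the left of $j$, so $\eta_j$ is increasing there.

For each $\lambda'\in(1/q,\lambda)$, choose $x(\lambda')>0$ such that $\Phi(x,\lambda')>1$ for $x\ge x(\lambda')$. On $[x(\lambda'),j]$, the solution $\eta_j$ cannot take the value $\lambda'$. It therefore exists on that whole interval, with $\lambda'<\eta_j\le\lambda$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on a half-line to a nondecreasing solution $\eta$ with $\eta(\infty)=\lambda$.

Extend the corresponding solution $z$ of (9) maximally to the left. Since $\Phi\le1$ for large $x$, property $(*)$ gives $\Phi<1$ at every $x>0$ in its domain.

The function $z-1-x$ is positive for large $x$ and has derivative $-1$ at any zero. Hence it is positive throughout, and $z$ is strictly increasing. The limit of $z$ at the left endpoint is $0$. Indeed, if the limit were positive, maximality of the domain would force that endpoint to be $-\infty$. Then (9) would give $z'\to+\infty$ there, contradicting $z>0$.

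Thus $z$ maps onto $(0,\infty)$, and we define $g$ by $z(g(b))=1+b$. Where $g\ne0$, equation (9) is equivalent to (7). Since $p(1+b)^n/(b-g)$ is continuous, (7) also holds at the single point where $g=0$. Finally, $\eta z'<1$ is (8). ∎

Define
$$P=(1+b)^p+\varphi^*(Q)=(1+b)^p+gQ/q,\qquad V=P-bQ.$$
Since $(\varphi^*)'(Q)=g$, equation (7) gives the normal reflection identity $P'=bQ'$. Hence $V'=-Q$.

**Lemma 7.** *For every $b>-1$,*
$$V(b)=\max_{f\in\mathcal F(b)}\big(\|1+Hf\|_p^p-K\|f\|_p^p\big).\tag{10}$$
*The function $g$ is the maximal solution $g_K$ of (1), and so $V=V_K$.*

*Proof.* Let $f\in\mathcal F(b)$ and $F=Hf\ge b$. Then $tF'=f-F$ almost everywhere, so
$$\frac d{dt}\big[tV(F)\big]=P(F)-fQ(F)\ge(1+F)^p-\varphi(f).\tag{11}$$
Also $V(x)=O(x^p)$ at infinity, and $t|F(t)|^p\le\int_0^t|f|^p\to0$ as $t\downarrow0$. Integrating (11) proves "$\ge$" in (10).

For equality, solve the separable equation $tF'=g(F)-F$ on $(0,1]$ with $F(1)=b$. The solution is decreasing, and $F(t)=O(t^{-\gamma})$ for every $\gamma>1-\lambda$. Since $1-\lambda<1/p$, the nonincreasing function $f=g(F)$ belongs to $L^p$. We have $(tF)'=f$ and $tF\to0$ at $0$. Thus $F=Hf$, $f\in\mathcal F(b)$, and equality holds in (11).

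Any other solution $\tilde g<b$ of (1) is increasing, and hence is $O(b)$ at infinity. The first paragraph applies to it and gives $\tilde V\ge V$. Now
$$V=(1+b)^p-\varphi(g)-\varphi'(g)(b-g),$$
and this expression is strictly decreasing in $g\in(-\infty,b)$. Hence $\tilde g\le g$. ∎

By (10), the map $K\mapsto V_K(b)$ is finite and convex on $(q^p,\infty)$, and therefore continuous. For $b\ne0$ it is strictly decreasing, and
$$V_K(b)\le0\iff K\ge\Gamma(b)^p.\tag{12}$$

### The homogeneous extension

For $m>0$ and $b>-m$, put
$$\ell^0_{m,b}(x)=m^pP(b/m)-x\,m^nQ(b/m).$$
This is the tangent to the concave function $(m+b)^p-\varphi(x)$ at $x=mg(b/m)$, so it satisfies (i).

**Lemma 8.** *The family $\ell^0$ satisfies (ii) everywhere. It satisfies (iii) where $g(b/m)>0$, and (iii′) where $g(b/m)\ge-1$.*

*Proof.* By homogeneity, take $m=1$. Put $T=nQ-bQ'$. Using (7), we get
$$\partial_b\ell^0=(b-x)Q',\qquad\partial_m\ell^0=(b-g)Q'+(g-x)T,$$
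$$(\partial_m-\partial_b)\ell^0=(g-x)(T-Q').$$
Since $Q'>0$, condition (ii) holds.

Where $g>0$ we have $nQ=gQ'/g'$, so (8) gives
$$n(1+g)Q<g(1+b)Q'.\tag{13}$$
Equivalently, $(b-g)Q'+(1+g)T<0$. In particular $T<0$, and (iii) follows.

Finally, $T-Q'=nQ-(1+b)Q'$ is always negative. We have just shown this when $g>0$, and it is immediate when $g\le0$. This gives (iii′). ∎

## 6. The drawdown inequality for $p>2$

Let $K>\Gamma(-1/q)^p$. By Lemma 3, $K>q^p$, so Section 5 applies. Consider
$$J(b)=pP(b)+nQ(b)=p(1+b)^p+n(1+g(b))Q(b).$$
By (12), $J(-1/q)=pV(-1/q)\le0$. Since $J>0$ for large $b$, it has a zero $b_1\ge-1/q$.

At this zero $(1+g)Q<0$, which means $-1<g(b_1)<0$. Put $\alpha=-Q(b_1)/p>0$, so that $P(b_1)=n\alpha$. Define
$$\ell_{m,b}(x)=\begin{cases}\ell^0_{m,b}(x),&b\ge b_1m,\\[2pt]\ell^0_{m,b_1m}(x)=\alpha m^n(nm+px),&-m<b\le b_1m.\end{cases}$$
This family is regular.

In the first region, $g(b/m)\ge g(b_1)>-1$. Hence (i), (ii) and (iii′) hold by Section 5.

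In the second region, (i) holds because $(m+b_1m)^p\ge(m+b)^p$. Also $\partial_b\ell=0$ and $\partial_m\ell=\alpha pn\,m^{p-2}(m+x)$, which gives (ii) and (iii′).

Lemma 5 yields $c_p^p\le K$. Letting $K\downarrow\Gamma(-1/q)^p$ and using Proposition 4, we obtain $c_p=\Gamma(-1/q)$. ∎

## 7. The range inequality for $p>2$

We first prove an elementary inequality.

**Lemma 9.** *The number $r_0=1/\beta$ satisfies $(1+r_0)^n(1+nr_0)\ge2^n$.*

*Proof.* Put $x=1+r_0$. By (2), $x\in[\sqrt2,2]$ and $r_0^{-n}=1+nx$.

The function $w(s)=s/((1+s)\log(1+s))$ is decreasing, because its denominator is convex and vanishes at $0$. Hence $\nu\mapsto\log(1+\nu r_0)/\log(1+\nu x)$ is increasing: its logarithmic derivative is $(w(\nu r_0)-w(\nu x))/\nu$. Comparing $\nu=n$ with $\nu=1$ gives
$$\frac1n\log(1+nr_0)\ge\log\frac1{x-1}\cdot\frac{\log x}{\log(1+x)}.$$
It therefore suffices to prove that
$$h(x)=\log x\,\log\frac{x+1}{x-1}-\log2\,\log(1+x)\ge0\qquad\text{on }[\sqrt2,2].$$
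We have $h(\sqrt2)=h(2)=0$, and
$$h''(x)=\Big[\frac{\log2}{(1+x)^2}-\frac1{x^2}\log\frac{x+1}{x-1}\Big]+\frac{4(x^2\log x-x^2+1)}{x(x^2-1)^2}.$$
The bracket is negative, since $(x+1)/(x-1)\ge3$. The function $x^2\log x-x^2+1$ is convex on $[1,2]$, zero at $1$ and negative at $2$. So the last term is negative too. Thus $h$ is concave, and $h\ge0$. ∎

Take $K=\Gamma(\beta)^p$. By Lemma 3, $K>q^p$. By (12) and continuity in $K$, we have $V(\beta)=0$. With $g_0=g(\beta)$ and $Q_0=Q(\beta)$, this reads
$$p(1+\beta)^p=Q_0(p\beta-ng_0).\tag{14}$$
Since $g_0<\beta$, it follows that $Q_0>0$. Hence $g>0$ on $[\beta,\infty)$.

**Step 1: gluing.** The equation $V(\beta)=0$ and the definition of $\beta$ give
$$\ell^0_{1,\beta}(x)=Q_0(\beta-x),\qquad L_{1,\beta}(x)=p(\beta^n-1)(\beta-x).$$
Thus $\ell^0_{1,\beta}=\alpha L_{1,\beta}$ for a constant $\alpha>0$. By (2) and (14),
$$n\alpha=\frac{\beta(1+\beta)^n}{p\beta-ng_0}.\tag{15}$$
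Define the regular family
$$\ell_{m,b}(x)=\begin{cases}\ell^0_{m,b}(x),&b\ge\beta m,\\\alpha L_{m,b}(x),&m/\beta\le b\le\beta m,\\\ell^0_{b,m}(-x),&b\le m/\beta.\end{cases}$$
Conditions (ii) and (iii) follow from Lemma 8, (4) and symmetry. Condition (i) holds in the two outer regions. It remains to prove (i) in the middle region.

**Step 2: two estimates for $\alpha$.** By (7) and (14),
$$(1+\beta)Q'(\beta)=Q_0\,\frac{p\beta-ng_0}{\beta-g_0}.$$
Substituting this into (13) and simplifying gives $n(\beta-g_0)<\beta g_0$, that is,
$$g_0>\frac{n\beta}{n+\beta}.\tag{16}$$
Consequently
$$p\beta-ng_0<\beta(1+g_0),\qquad p\beta-ng_0<\frac{\beta(n+p\beta)}{n+\beta}=\frac{\beta^{p+1}}{n+\beta}.$$
With (15) and Lemma 9, these give
$$n\alpha(1+g_0)>(1+\beta)^n,\qquad n\alpha>(1+r_0)^n(1+nr_0)\ge2^n.\tag{17}$$

**Step 3: majorization.** By symmetry and homogeneity, take $b=1$ and $m=r\in[r_0,1]$. We must show that
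$$\Delta(r)=\min_x\big(\alpha L_{r,1}(x)+\varphi(x)\big)-(1+r)^p\ge0.$$
The minimum is attained at $\xi(r)=(\alpha(1-r^n)/K)^{1/n}$. By Step 1, $\Delta(r_0)=0$ and $\xi(r_0)=r_0g_0$. By (4),
$$\psi(r):=\frac{\Delta'(r)}{p\,r^{p-2}}=n\alpha\big(r+\xi(r)\big)-r(1+1/r)^n.$$
Since $n>1$, the function $\xi$ is concave and $r(1+1/r)^n$ is convex. Hence $\psi$ is concave. By (17),
$$\psi(r_0)=r_0\big[n\alpha(1+g_0)-(1+\beta)^n\big]>0.$$
So $\Delta$ is either increasing, or first increasing and then decreasing. Its minimum on $[r_0,1]$ is therefore at an endpoint. We have $\Delta(r_0)=0$, and (17) gives $\Delta(1)=2n\alpha-2^p>0$. This proves (i).

Lemma 5 and Proposition 4 now give $C_p=\Gamma(\beta)$. The proof of Theorem 1 is complete. ∎

## 8. Proof of Theorem 2

Part (a) was proved in Section 4. Part (b) follows from Theorem 1, Lemmas 3 and 7, and the properties of $K\mapsto V_K(b)$ stated at (12).

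### Part (c)

Lemma 3 gives $c_p\ge q$, with strict inequality for $p\ge3$.

*Proof that $c_p<C_p$ for $p>2$.* Take $K=C_p^p$ and the family $\ell$ of Section 7. Let $f$ be a maximizer in (10) for $b=-1/q$. Apply (5) to its Azéma–Yor martingale, with initial state $(1,\varepsilon)$ and $\varepsilon<1/\beta$. Passing to the limit over time grids gives
$$\|1+(Hf)^+\|_p^p-K\|f\|_p^p\le\varepsilon^pP(1/\varepsilon)-\varepsilon^nQ(1/\varepsilon)/q.$$
As $\varepsilon\downarrow0$, the right side tends to $1+nK\lambda^p-nK\lambda^n$, which is $0$ by (6).

Since $-1<Hf<0$ near $t=1$, the left side is strictly larger than $V_K(-1/q)$. Thus $V_K(-1/q)<0$. By continuity, the same holds for some $K'\in(q^p,K)$. By (12), $c_p^p\le K'<C_p^p$.

*Proof that $c_p=q$ for $p$ slightly above $2$.* Take $K=q^p$ and $b_0=-1/q$. Put $\tilde Q(b)=\varphi'(b/q-5/8)$. Let $\tilde P$ solve $\tilde P'=b\tilde Q'$, with the constant chosen so that
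$$\tilde\Delta=\tilde P-\varphi^*(\tilde Q)-(1+b)^p$$
equals $1/8$ at $b_0$. Differentiating,
$$\tilde\Delta'(b)=p\Big[|b-5q/8|^{p-2}(b+5p/8)-(1+b)^{p-1}\Big].$$

Suppose $2<p\le2.04$ and $z=1+b\ge5$. The logarithm of the ratio of the two terms in the bracket is at least
$$(p-2)\log\Big(1-\frac9{4z}\Big)+\log\Big(1+\frac1{4z}\Big)\ge-\frac{9(p-2)}{2z}+\frac1{5z}>0.$$
So $\tilde\Delta'>0$ on $[4,\infty)$. On $[-1,4]$, $\tilde\Delta'$ converges to $1/2$ boundedly and almost everywhere as $p\downarrow2$. Hence $\tilde\Delta\ge0$ on $[b_0,\infty)$ for all $p$ close enough to $2$.

The argument using (11) then applies to $\tilde P$ and $\tilde Q$. For every $f\in\mathcal F(b_0)$ it gives
$$\|1+Hf\|_p^p-q^p\|f\|_p^p\le\tilde P(b_0)-b_0\tilde Q(b_0).$$
As $p\downarrow2$, the right side tends to $\frac14+\frac{49}{16}+\frac18-\frac72=-\frac1{16}$. Therefore $c_p=\Gamma(b_0)=q$ for $p$ close enough to $2$.

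### Part (d)

Let $A=p^{1/p}<2$ and $t_0=1/(p(1+A))$. Let $f=A$ on $(0,t_0)$ and $f=-1$ elsewhere. Then $f\in\mathcal F(-1/q)$, and
$$\|f\|_p^p\le\frac{2+A}{1+A},\qquad\|1+Hf\|_p^p\ge\frac{(1+A)^n}{p}.$$
Hence $c_p^p\ge(1+1/A)^p/4$, which is the lower bound.

For the upper bound, (14) says that $C_p^p\,g_0^n(p\beta-ng_0)=(1+\beta)^p$. The function $x^n(p\beta-nx)$ increases on $(0,\beta)$. By (16) and $\beta^p=p\beta+n$,
$$g_0^n(p\beta-ng_0)>\beta^p\Big(1+\frac\beta n\Big)^{-n}\frac{\beta^p}{n+\beta}>\beta^pe^{-\beta}.$$
This gives $C_p<(1+1/\beta)e^{\beta/p}$.

Finally, (2) implies $p\le\beta^p\le4p$. Both bounds are therefore
$$(1+p^{-1/p})\big(1+O(1/p)\big)=2-\frac{\log p}{p}+O(1/p).\qquad∎$$

## References

1. B. Acciaio, M. Beiglböck, F. Penkner, W. Schachermayer and J. Temme, A trajectorial interpretation of Doob's martingale inequalities, *Ann. Appl. Probab.* 23 (2013), 1494–1505.
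2. J. Azéma and M. Yor, Une solution simple au problème de Skorokhod, *Séminaire de Probabilités XIII*, Lecture Notes in Math. 721 (1979), 90–115.
3. E. Bednarz, P. A. Ernst and A. Osękowski, On the diameter of the stopped spider process, *Math. Oper. Res.*, doi:10.1287/moor.2023.1359.
4. L. E. Dubins and D. Gilat, On the distribution of maxima of martingales, *Proc. Amer. Math. Soc.* 68 (1978), 337–338.
5. L. E. Dubins, D. Gilat and I. Meilijson, On the expected diameter of an $L_2$-bounded martingale, *Ann. Probab.* 37 (2009), 393–402.
6. L. E. Dubins and G. Schwarz, A sharp inequality for sub-martingales and stopping-times, *Astérisque* 157–158 (1988), 129–145.
7. P. V. Gapeev and N. Rodosthenous, Optimal stopping problems in diffusion-type models with running maxima and drawdowns, arXiv:1405.4438 (2014).
8. A. Osękowski, Estimates for the diameter of a martingale, *Stochastics* 87 (2015).
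9. G. Peskir, Optimal stopping of the maximum process: the maximality principle, *Ann. Probab.* 26 (1998), 1614–1640.
10. G. Peskir, Quickest detection of a hidden target and extremal surfaces, *Ann. Appl. Probab.* 24 (2014), 2340–2370.
11. G. Peskir, The Dubins constants for Walsh's spider process, Research Report No. 1 (2025), Probability and Statistics Group, Manchester.
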